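\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\SR}{\mathcal R}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Pos}{\mathcal S}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Signs of regulous functions by small translations]{Signs of regulous functions by small translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a regulous function on a real algebraic set. Monnier determined when $f$ has the sign of a polynomial and when the set $\{f>0\}$ is principal. We give short proofs of both theorems. The polynomial comes from one explicit formula, without stratification or induction.
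\end{abstract}

\maketitle

\section{Introduction}

Continuous rational maps entered real algebraic geometry through the work of W.~Kucharz \cite{Ku}. J.~Koll\'ar and K.~Nowak \cite{KN} studied their restrictions and extensions, and G.~Fichou, J.~Huisman, F.~Mangolte and J.-P.~Monnier \cite{FHMM} developed their algebra under the name of regulous functions. For recent work on larger classes of functions, see \cite{Bi} and \cite{CMS}.

Monnier \cite{Mo} compared the signs of regulous functions with those of polynomials. His main results are Theorems A, B and C below. The difficult ones are B and C, and both rest on \cite[Thm.~5.6]{Mo}. To prove that result, he uses the restriction theorem of \cite{KN} and \cite{FHMM} (a regulous function is rational on every algebraic subset) to form a chain of successive polar loci. He then builds a polynomial by descending induction along the chain, with two corrections by the \L ojasiewicz inequality at each step. This gives Theorem C, and a further gluing argument \cite[Thm.~4.9]{Mo} gives Theorem B. We know of no other proof in the literature.

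The purpose of this note is to prove the same statements directly from the definition. We use neither the restriction theorem nor any induction. The second section contains the definitions and two standard lemmas, one of which is the \L ojasiewicz inequality.

The third section, which is not needed for the later ones, concerns the algebraically constructible functions of C.~McCrory and A.~Parusi\'nski \cite{MP}. In the three statements, $X\subset\R^n$ is an arbitrary real algebraic set.

\begin{thmA}
If $f$ is regulous on $X$, then $\sign(f)$ is a finite sum of signs of polynomials. Hence a function on $X$ is algebraically constructible if and only if it is a finite sum of signs of regulous functions.
\end{thmA}

The fourth section contains the main argument.

\begin{thmB}
A regulous function on $X$ has the same sign as some polynomial at every point of $X$ if and only if its zero set is Zariski closed.
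\end{thmB}

The idea is the following. If $f=p/q$, the polynomial $pq$ has the right sign except at the zeros of $q$. We move off these zeros, in the ambient space, by forming
$$\sum_{j=0}^{\deg q}(pq)\bigl(x+j\,\varepsilon(x)\,v\bigr),$$
where $v$ is a general vector and $\varepsilon$ is a small regular function with the same zeros as $f$. No term has the wrong sign, because $\varepsilon$ is small. When $f(x)\neq0$ the terms cannot all vanish, because $q$ has at most $\deg q$ zeros on a line of direction $v$.

In the fifth section we reverse the order of \cite{Mo} and deduce Theorem C from Theorem B, applied to a function of the form $\varepsilon(f-\varepsilon)$.

\begin{thmC}
Let $f$ be regulous on $X$ and let $S=\{x\in X\mid f(x)>0\}$. There is a polynomial $r$ with $S=\{x\in X\mid r(x)>0\}$ if and only if $S$ does not meet the Zariski closure of its euclidean boundary in $X$.
\end{thmC}

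The finer statement \cite[Thm.~5.6]{Mo} then follows by adding two polynomials (Corollary \ref{finer}).

Correcting a polynomial that has the right signs outside a proper algebraic subset is a classical problem, see \cite{Br} and \cite{AAB}, and the \L ojasiewicz inequality is the classical tool for it. What we believe to be new here is the sum of translates. It can be seen as a finite analogue of smoothing with a variable radius.

\section{Regulous functions and the \L ojasiewicz inequality}

\subsection{Regulous functions}

From now on $X\subset\R^n$ is a real algebraic set, possibly singular, reducible or unbounded, and $\Pol(X)$ is its ring of polynomial functions. We write $\Z(f)$ for the zero set of a function $f$ in its domain. Signs take their values in $\{-1,0,1\}$.

A \emph{regular} function on $\R^n$ is a quotient $a/b$ of polynomials with $b>0$ on $\R^n$. These functions form a ring, and $a/b$ has the sign of the polynomial $a$.

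\begin{defn}
\label{regulous}
A function $F:\R^n\to\R$ is \emph{regulous} if it is continuous and there are polynomials $p$ and $q\neq0$ such that $qF=p$ on $\R^n$. A function on $X$ is regulous if it is the restriction of such an $F$. We write $\SR^0(X)$ for the ring of regulous functions on $X$.
\end{defn}

This is the definition used in \cite[Def.~2.1, Def.~2.2]{Mo}. Indeed, if a continuous function $F$ equals $p/q$ on a non-empty Zariski open subset of $\R^n$, then $qF=p$ everywhere by density. The graph of $F$ is the closure of the graph of $p/q$ over $\{q\neq0\}$, so $F$ is semi-algebraic \cite[Prop.~2.2.2]{BCR}.

We choose a direction as in the usual proof of Noether normalization.

\begin{lem}
\label{direction}
Let $q\neq0$ be a polynomial of degree $m$ on $\R^n$. There is $v\in\R^n$ with $m\|v\|\leq1$ such that, for every $x\in\R^n$, the polynomial $t\mapsto q(x+tv)$ is non-zero of degree $m$.
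\end{lem}

\begin{proof}
The coefficient of $t^m$ is the value at $v$ of the leading homogeneous form of $q$. Take $v$ outside the zero set of this form and rescale it.
\end{proof}

\subsection{Small regular functions}

Let $A\subset\R^n$ be a closed semi-algebraic set and let $\varphi,g,h$ be continuous semi-algebraic functions on $A$. We use two textbook facts.
\begin{itemize}
\item If $\Z(\varphi)\subset\Z(g)$, then some power $g^N$, $N\geq1$, is the product of $\varphi$ and a continuous semi-algebraic function on $A$ \cite[Thm.~2.6.6]{BCR}.
\item There are $c>0$ and an integer $k\geq0$ such that $|h(x)|\leq c(1+\|x\|^2)^k$ on $A$ \cite[Prop.~2.6.2]{BCR}.
\end{itemize}
Together they give the following form of the \L ojasiewicz inequality.

\begin{lem}
\label{small}
Let $\varphi\geq0$ be a continuous semi-algebraic function on a closed semi-algebraic set $A\subset\R^n$, and let $Z\subset\R^n$ be an algebraic set containing $\Z(\varphi)$. There is a regular function $\varepsilon\geq0$ on $\R^n$ such that $\Z(\varepsilon)=Z$ and $\varepsilon<\varphi$ on $A\setminus Z$.
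\end{lem}

\begin{proof}
Let $g\geq0$ be a polynomial with zero set $Z$. Write $g^N=h\varphi$ on $A$, with $h$ continuous and semi-algebraic. Choose a polynomial $b$, positive on $\R^n$, with $|h|<b$ on $A$. Then $\varepsilon=g^N/b$ has the required properties.
\end{proof}

\section{Algebraically constructible functions}

A.~Parusi\'nski and Z.~Szafraniec \cite[Thm.~6.1]{PS} proved that a function on $X$ is algebraically constructible if and only if it is a finite sum of signs of polynomials. As in \cite{Mo}, this reduces the second assertion of Theorem A to the first, which we now prove.

\begin{thm}
\label{sum}
If $f\in\SR^0(X)$, then $\sign(f)$ is a finite sum of signs of elements of $\Pol(X)$.
\end{thm}

\begin{proof}
Write $f=F|_X$ and $qF=p$ as in Definition \ref{regulous}, and take $m$ and $v$ from Lemma \ref{direction}. Let the polynomials $p_j(x)$ and $q_j(x)$ be the coefficients of $t^j$ in $p(x+tv)$ and $q(x+tv)$. Put $s_j=q_0^2+\cdots+q_{j-1}^2$, with $s_0=0$. We claim that
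$$\sign(F)=\sum_{j=0}^m\bigl(\sign(p_jq_j)+\sign(-s_jp_jq_j)\bigr).$$
Fix $x$, and let $i\leq m$ be the least index with $q_i(x)\neq0$. By continuity of $F$,
$$p(x+tv)=F(x+tv)\,q(x+tv)=F(x)q_i(x)\,t^i+o(t^i)\qquad(t\to0),$$
so $p_i(x)=F(x)q_i(x)$. As $s_i(x)=0$, the summand of index $i$ equals $\sign F(x)$. The summands with $j<i$ vanish because $q_j(x)=0$, and those with $j>i$ vanish because $s_j(x)>0$.
\end{proof}

\begin{rem}
The cancellation of signs in pairs is taken from \cite[Thm.~3.2, Prop.~4.6]{Mo}. The proof given there is already short once the restriction theorem is granted, and the expansion in $t$ serves to replace that theorem. We do not treat the bounds of \cite{Mo} for the number of summands in terms of $\dim X$.
\end{rem}

\section{Signs of regulous functions versus signs of polynomials}

We come to Theorem B.

\begin{thm}
\label{main}
Let $f\in\SR^0(X)$. There is $r\in\Pol(X)$ with $\sign(r)=\sign(f)$ on $X$ if and only if $\Z(f)$ is Zariski closed.
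\end{thm}

\begin{proof}
If $r$ exists, then $\Z(f)=\Z(r)$ is Zariski closed.

Conversely, suppose that $\Z(f)$ is Zariski closed. Write $f=F|_X$ and $qF=p$ as in Definition \ref{regulous}, and take $m$ and $v$ from Lemma \ref{direction}. For $x\in X$, let $\delta(x)$ be the distance from $x$ to the closed set $\Z(F)\subset\R^n$, with $\delta=1$ if this set is empty. The function $\delta$ is continuous and semi-algebraic \cite[Prop.~2.2.8]{BCR}, and $\Z(\delta)=\Z(f)$. Lemma \ref{small} gives a regular function $\varepsilon$ on $\R^n$ such that
$$\varepsilon=0\ \text{ on }\Z(f),\qquad 0<\varepsilon<\delta\ \text{ on }X\setminus\Z(f).$$
For $x\in\R^n$, put $y_j=x+j\,\varepsilon(x)\,v$ and
$$R(x)=\sum_{j=0}^m p(y_j)\,q(y_j)=\sum_{j=0}^m q(y_j)^2F(y_j).$$
The first expression is a polynomial in $x$ and $\varepsilon(x)$. So $R$ is regular on $\R^n$, and it has the sign of a polynomial $r$. It remains to compare the signs of $R$ and $f$ at a point $x\in X$.

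If $f(x)=0$, then every $y_j$ equals $x$, and $R(x)=0$.

If $f(x)\neq0$, then $\|y_j-x\|\leq\varepsilon(x)<\delta(x)$. The continuous function $F$ has no zero in the open ball of centre $x$ and radius $\delta(x)$, so every $F(y_j)$ has the sign of $f(x)$. Moreover, the $m+1$ distinct numbers $j\varepsilon(x)$ cannot all be roots of $t\mapsto q(x+tv)$, so some $q(y_j)$ is non-zero. Hence $R(x)$ has the sign of $f(x)$.
\end{proof}

The points $y_j$ need not lie on $X$, which is why the singularities of $X$ play no role. The following example, from \cite[Ex.~5.1]{Mo}, shows where the hypothesis enters.

\begin{ex}
On $X=\R^2$, let $f=1-x^3/(x^2+y^2)$, with $f(0,0)=1$. Then $\Z(f)$ is the irreducible cubic $x^2+y^2=x^3$ without its isolated point $(0,0)$. A regular function $\varepsilon$ that vanishes on $\Z(f)$ also vanishes at $(0,0)$. So the translations cannot move this point off the zero set of the denominator.
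\end{ex}

\section{Regulous principal semi-algebraic sets}

For a function $f$ on $X$, put $\Pos(f)=\{x\in X\mid f(x)>0\}$. A set $\Pos(r)$ with $r\in\Pol(X)$ is called \emph{principal open}. In this section we fix $f\in\SR^0(X)$ and write
$$S=\Pos(f),\qquad \Bd(S)=\overline S\setminus S,\qquad B=\overline{\Bd(S)}^{Zar}\subset X,$$
where $\overline S$ is the euclidean closure. As $S$ is open in $X$, the set $\Bd(S)$ is its boundary in $X$.

\begin{prop}
\label{separate}
There is $r\in\Pol(X)$ which is zero on $B$, positive on $S\setminus B$ and negative on $X\setminus(S\cup B)$.
\end{prop}

\begin{proof}
The restriction of $f$ to $\overline S$ is non-negative, with zero set $\Bd(S)\subset B$. Lemma \ref{small} gives a regular function $\varepsilon\geq0$ on $\R^n$ with $\Z(\varepsilon)=B$ and $\varepsilon<f$ on $S\setminus B$. The regulous function $\varepsilon\,(f-\varepsilon)$ on $X$ is zero on $B$ and positive on $S\setminus B$. It is negative on $X\setminus(S\cup B)$, where $f\leq0<\varepsilon$. Its zero set is therefore the Zariski closed set $B$, and Theorem \ref{main} applies to it.
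\end{proof}

Theorem C follows at once.

\begin{thm}
\label{principal}
The set $S$ is principal open if and only if $S\cap B=\emptyset$.
\end{thm}

\begin{proof}
If $S\cap B=\emptyset$, the polynomial of Proposition \ref{separate} satisfies $\Pos(r)=S$. The converse is classical \cite{Br}. If $S=\Pos(r)$ for some $r\in\Pol(X)$, then $r$ vanishes on $\Bd(S)$ by continuity. So it vanishes on $B$, and $B$ does not meet $S$.
\end{proof}

We finish with the refinement that takes the polar locus into account.

\begin{cor}
\label{finer}
Let $r$ be as in Proposition \ref{separate}. Let $Y\subset X$ be an algebraic subset, and let $u,w\in\Pol(X)$ satisfy $f=u/w$ on $Y\setminus\Z(w)$. Then
$$\Pos(r+uw)\cap Y=(S\cap Y)\setminus\bigl(B\cap\Z(w)\bigr).$$
\end{cor}

\begin{proof}
We have $uw=w^2f$ on $Y$. On $Y\setminus S$, both $r$ and $uw$ are non-positive. On $S\cap Y$ both are non-negative, and they vanish together exactly at the points of $B\cap\Z(w)$.
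\end{proof}

\begin{rem}
Take $Y=X$ and a presentation $f=u/w$ in which $\Z(w)$ is the polar locus of $f$. We obtain a principal open subset of $S$ that omits only points lying both in $B$ and in the polar locus. This is the first assertion of \cite[Thm.~5.6]{Mo}. The second assertion is the case $(Y,u,w)=(X_i,p_i,q_i)$, in the notation used there for the terms of a polar sequence.
\end{rem}

\begin{thebibliography}{FHMM}

\bibitem[AAB]{AAB} F.~Acquistapace, C.~Andradas, F.~Broglia, \emph{Separation of semialgebraic sets}, J. Amer. Math. Soc. 12 (1999), 703--728.

\bibitem[Bi]{Bi} M.~Bilski, \emph{On piecewise-regular and quasirational functions}, arXiv:2611.15034.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem[Br]{Br} L.~Br\"ocker, \emph{On basic semialgebraic sets}, Exposition. Math. 9 (1991), 289--334.

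\bibitem[CMS]{CMS} J.-B.~Campesato, J.-P.~Monnier, E.~Savi, \emph{Zariski-constructible functions of class $\mathcal C^k$}, arXiv:2611.30807.

\bibitem[FHMM]{FHMM} G.~Fichou, J.~Huisman, F.~Mangolte, J.-P.~Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. 718 (2016), 103--151.

\bibitem[KN]{KN} J.~Koll\'ar, K.~Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. 279 (2015), 85--97.

\bibitem[Ku]{Ku} W.~Kucharz, \emph{Rational maps in real algebraic geometry}, Adv. Geom. 9 (2009), 517--539.

\bibitem[MP]{MP} C.~McCrory, A.~Parusi\'nski, \emph{Algebraically constructible functions}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 527--552.

\bibitem[Mo]{Mo} J.-P.~Monnier, \emph{Semi-algebraic geometry with rational continuous functions}, Math. Ann. 372 (2018), 1041--1080. Statement numbers refer to arXiv:1603.04193.

\bibitem[PS]{PS} A.~Parusi\'nski, Z.~Szafraniec, \emph{Algebraically constructible functions and signs of polynomials}, Manuscripta Math. 93 (1997), 443--456.

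\end{thebibliography}

\end{document}
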